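\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\crefname{claim}{Claim}{Claims}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}

\title{Tight Bounds for Fully-Dynamic Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully-dynamic sorting, up to $n$ real numbers are kept in an array of exactly $n$ cells under insertions and deletions. The goal is to keep the sum of differences between neighbors small while moving few numbers per update. Azar, Bhore, Dey, Panigrahi, Vardi, and Zhang achieved competitive ratio $O(\log^2 n)$ with recourse $O(\log^4 n)$, and showed that a deterministic algorithm with polylogarithmic ratio needs recourse $\Omega(\sqrt{\log n})$.

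We determine the optimal trade-off whenever the recourse is at least $\log n\,(\log\log n)^2$ or the ratio is at least $\log^8 n$. In particular, if either quantity is allowed to be a large enough power of $\log n$, the optimal value of the other is $\Theta(\log n/\log\log n)$, and a constant ratio requires polynomial recourse. Between these two ranges, we achieve ratio $O(\log n)$ with recourse $O(\log n\log\log n)$, and show that one of the two must be $\Omega(\log n)$. The algorithms are deterministic, and the lower bounds hold for randomized algorithms.
\end{abstract}

\section{Introduction}

In the \emph{fully-dynamic sorting problem}, an array with $n$ cells holds a multiset of at most $n$ real numbers, at most one per cell. The multiset changes by online insertions and deletions, and after each update the algorithm may move stored numbers to other cells. If $x_1,\dots,x_N$ are the stored numbers from left to right, the \emph{cost} is $\sum_{i<N}|x_i-x_{i+1}|$. Sorted order has the least cost, namely the \emph{diameter} $\max_i x_i-\min_i x_i$.

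An algorithm has \emph{competitive ratio} $C$ if, after every update, its cost is at most $C$ times the current diameter. It has (amortized) \emph{recourse} $r$ if it makes at most $rT$ moves on every sequence of $T$ updates that starts from the empty array. For a randomized algorithm, both bounds are in expectation. Keeping the array sorted gives $C=1$ and $r=O(n)$, and never moving anything gives $C\le n$ and $r=0$. The question is what lies in between.

Azar, Bhore, Dey, Panigrahi, Vardi, and Zhang~\cite{ABD26} introduced the problem. They gave a deterministic algorithm with $C=O(\log^2 n)$ and $r=O(\log^4 n)$, and proved that deterministic algorithms need
\[
r=\Omega\!\left(\frac{\log n}{\log C+\sqrt{\log n}}\right).
\]
They also showed that the difficulty comes from the lack of spare cells: with $(1+\varepsilon)n$ cells for a fixed $\varepsilon>0$, both $C$ and $r$ can be $O(\log\log n)$. For $n$ cells, their bounds leave the exponents of the logarithms undetermined, and do not rule out a constant ratio with polylogarithmic recourse.

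\subsection{Our Results}

We give matching upper and lower bounds on both sides of the trade-off. All logarithms are to base $2$ unless indicated.

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $n$. The upper bounds are achieved by deterministic online algorithms. The lower bounds hold for randomized algorithms, even if they know the update sequence in advance.
\begin{enumerate}
\item For $\log n\,(\log\log n)^2\le r\le n$, the best competitive ratio achievable with recourse $r$ is
\[
\Theta\!\left(\frac{\log n}{\log(r/\log n)}\right).
\]
\item For $\log^8 n\le C\le n$, the best recourse $r$ achievable with competitive ratio $C$ satisfies
\[
r+1=\Theta\!\left(\frac{\log n}{\log C}\right).
\]
\item There is an algorithm with competitive ratio $O(\log n)$ and recourse $O(\log n\log\log n)$, and every algorithm has $\max(C,r)=\Omega(\log n)$.
\end{enumerate}
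\end{theorem}

\noindent\textbf{Remark.} Part 3 improves both parameters of~\cite{ABD26}. Part 2 replaces their range of $\Omega(\sqrt{\log n})$ to $O(\log^4 n)$ for the recourse at polylogarithmic ratio by $\Theta(\log n/\log\log n)$. By part 1, recourse $n^{\varepsilon}$ gives optimal ratio $\Theta(1/\varepsilon)$ for any fixed $\varepsilon\in(0,1]$, so a constant ratio requires polynomial recourse.

\paragraph{What Remains Open.} The ranges in parts 1 and 2 do not meet. For ratios between $\Theta(\log n)$ and $\log^8 n$, we determine the optimal recourse only to within a factor of $O((\log\log n)^2)$. In particular, we do not know whether $C$ and $r$ can both be $O(\log n)$. Also, the algorithm of~\cite{ABD26} bounds the number of neighboring pairs that straddle each threshold. Ours compare differences between values, and bound only the total cost.

\subsection{Related Work}

Without deletions and moves, the problem is \emph{online sorting}, introduced by Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK23}. Its competitive ratio is $\Theta(\sqrt n)$ with $n$ cells~\cite{AABK23,ABB24}. With $(1+\varepsilon)n$ cells, Nirjhor and Wein~\cite{NW25} obtained a quasi-polylogarithmic ratio, and Azar, Panigrahi, and Vardi~\cite{APV26} a polylogarithmic one. These results have been extended to general metrics~\cite{APV26b} and to geometric packing~\cite{AAB26}.

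In \emph{list labeling}~\cite{IKR81,BCF24}, the array has spare cells but must be exactly sorted. Storing several arrays of changing length without gaps has been studied by Fredman and Goldsmith~\cite{FG94} and by Li, Liang, Yu, and Zhou~\cite{LLYZ23}. Our trade-off has the same shape as that of P\u{a}tra\c{s}cu and Demaine~\cite{PD06} for dynamic partial sums. The proofs below use none of these results as a black box.

\subsection{Our Techniques}

We first outline the two earlier algorithms that ours builds on.

\paragraph{Algorithm of~\cite{ABD26}.} In a full array, a deletion creates one hole, and the next insertion has to use it. The algorithm of~\cite{ABD26} passes this hole to the end of the array through a recursive structure. At each step it fills the hole with a number from further along, and it collects the displaced numbers in separate sections. New numbers enter at the end and are absorbed by $O(\log n)$ such structures of geometrically increasing sizes. Each structure adds $O(\log n)$ to the ratio.

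\paragraph{Algorithm of~\cite{NW25}.} For online sorting with spare cells, Nirjhor and Wein cut the array into boxes and recurse twice. One recursion works inside each box. The other works on the array of boxes, viewed as an instance whose items are whole boxes. The amount of slack varies exponentially across the levels.

\paragraph{Our Algorithms.} We follow the plan of~\cite{NW25}. One recursion handles the inside of each box, and a second recursion, on ever larger blocks of cells, lays out the boxes. The obstacle is that we have no empty cells to serve as slack.

\textbf{Idea 1: Make the slack out of numbers.} Each box is followed by a pad of \emph{fillers}, which leave when the box grows and return when it shrinks. Fillers get shuffled, so their values must be nearly equal. The adversary could delete any numbers that we designate, so we designate \emph{positions} instead. Each box of length $N$ guarantees that its first $k$ positions hold numbers from roughly a $\sqrt{k/N}$ fraction of its range.

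\textbf{Idea 2: Recurse on blocks.} We can afford to shuffle only a few fillers individually. But a small pad is enough to round the length of a box to a multiple of some block size, and we then face the same problem with blocks in the role of cells. There are fewer blocks, so they may come from a wider range of values. The exponent of the relative pad size shrinks geometrically from layer to layer. Hence $O(\log\log n)$ layers suffice, each costing $O(1)$ moves per update.

For part 2 of \cref{thm:main} we cannot afford this many layers. With only deletions, however, fillers travel in one direction and stay in order, and two layers suffice. We then add insertions by the logarithmic method of Bentley and Saxe~\cite{BS80}, in the spirit of~\cite{ABD26}.

\paragraph{Our Lower Bound.} In a full array, the number of values below a threshold is determined by the locations of the neighboring pairs that straddle it. We view each neighboring pair as a rectangle in the plane of values and times. The recourse bounds the number of rectangles, and the ratio bounds their total area. Deleting in bit-reversal order forces many rectangles for each of $\Theta(\log n)$ shapes. Counting by time scale is modeled on~\cite{FS89,PD06}, and bit reversal is the classical hard sequence for search trees~\cite{Wil89}. The use of thresholds, and of replacing evenly spaced numbers by copies of $1$, is from~\cite{ABD26}.

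\section{Proof of \cref{thm:main}}

The theorem follows from two algorithms and one lower bound.

\begin{lemma}\label{lem:ratio}
For every integer $B$ with $8\le B\le n$, there is a deterministic algorithm with competitive ratio $O(\log_B n)$ and recourse $O\big((B^2+B\log\log n)\log_B n\big)$.
\end{lemma}

\begin{lemma}\label{lem:recourse}
For every power of two $B$ with $\max(16,\log n)\le B\le n$, there is a deterministic algorithm with competitive ratio $O(B^7)$ and recourse $O(\log_B n)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $n$ be sufficiently large. Suppose that an algorithm, possibly randomized and offline, has competitive ratio $C$ and recourse $r$, and let $\rho=r+1$. Then
\[
\rho\log(2+C/\rho)=\Omega(\log n)\qquad\text{and}\qquad C\log(2+\rho/C)=\Omega(\log n).
\]
\end{lemma}

\begin{proof}[Proof of \cref{thm:main} assuming \cref{lem:ratio,lem:recourse,lem:lower}]
We begin with the lower bounds. Suppose that $x\log(2+y/x)\ge c\log n$ for a constant $c>0$, and put $u=(\log n)/x$ and $v=y/\log n$. Then
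\[
cu\le\log(2+uv)\le\log(1+u)+\log(2+v),
\]
so $u=O(\log(2+v))$. Applying this to both parts of \cref{lem:lower} gives
\[
C=\Omega\!\left(\frac{\log n}{\log(2+\rho/\log n)}\right)
\qquad\text{and}\qquad
\rho=\Omega\!\left(\frac{\log n}{\log(2+C/\log n)}\right).
\]
These imply the lower bounds in all three parts.

For the upper bound in part 1, let $x=r/\log n\ge(\log\log n)^2$ and apply \cref{lem:ratio} with $B=\lfloor x^{1/3}\rfloor$. The ratio is $O(\log n/\log x)$. The recourse is $O(x^{5/6}\log n)$, which is at most $r$ for large $n$.

For part 2, take the largest power of two $B$ for which the bound on the ratio in \cref{lem:recourse} is at most $C$. Then $B=\Theta(C^{1/7})$, which exceeds $\log n$ for large $n$, and the recourse is $O(\log n/\log C)$. For part 3, apply \cref{lem:ratio} with $B=8$.
\end{proof}

Both algorithms use the following terminology. A \emph{tape} is a sequence of numbers that grows and shrinks only at its right end. A \emph{write} sets the content of one position of a tape. We keep the current multiset as a tape stored in the first cells of the array, so the number of moves is at most the number of writes.

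We assemble a tape from smaller tapes by maintaining a bijection between their positions and its positions. A write to a small tape is then exactly one write to the large tape, and reassigning a position costs one additional write. Thus writes add up across the levels of a recursion and do not multiply.

We write $\cost(X)$ and $\diam(X)$ for the cost and diameter of a tape $X$, both zero if $X$ is empty. If a tape is cut into pieces, its cost is the total cost of the pieces plus the differences at the cuts, which we call \emph{seams}. By the triangle inequality, a subsequence of a tape costs no more than the tape.

\subsection{Proof of \cref{lem:ratio}}

We describe the algorithm, check that it is well defined, and then bound its ratio and recourse.

\subsubsection{The Algorithm}

\textbf{Junctions.} A \emph{junction} has a parameter $g\ge2$, which is a power of two. It takes two tapes $X$ and $Y$ of changing lengths, with $|Y|>8g$. It distributes their positions between a tape $W$ of fixed length and a tape $O$, called the \emph{pool}, which absorbs all changes in length.

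The block sizes are defined as follows. Starting from $x=g$, repeatedly divide $x$ by $2^{1+\lfloor\log(g/x)/4\rfloor}$. As soon as the result is at most $1$, replace it by $1$ and stop. This gives powers of two $1=g_0<g_1<\dots<g_L=g$ with
\begin{equation}\label{eq:sizes}
g_{k+1}/g_k\le 2\,(g/g_{k+1})^{1/4}.
\end{equation}
The first step makes $\log(g/x)$ equal to $1$. Each later step, except possibly the last, multiplies it by at least $5/4$. So $L=O(\log\log n)$ when $g\le n$.

For $k=0,\dots,L-1$ in turn, starting at the beginning of $Y$, take the next $4g_{k+1}$ positions of $Y$ and cut them into \emph{$k$-blocks} of $g_k$ consecutive positions. We call $k$ the \emph{layer} of these blocks. The blocks of layers $0,\dots,k$ lie within the first $8g_{k+1}$ positions of $Y$. Let $Y'$ be what remains of $Y$ after all blocks are removed. We set
\[
W=X\;P_X\;Y'\;P_Y,
\]
where each \emph{pad} $P_X,P_Y$ is a sequence of blocks in nondecreasing order of layer. The pool $O$ consists of all other blocks, in nonincreasing order of layer. Blocks of the same layer may appear in any order.

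Let $u_k(P)$ be the total length of the $k$-blocks in a pad $P$. Initially $u_k(P)=g_{k+1}$ for both pads and all $k$. When the length of $X$ or $Y$ changes by $\delta\in\{+1,-1\}$, we run \cref{alg:resize} on the corresponding pad.

\begin{algorithm}[h]
\caption{\textsc{Resize}$(P,\delta)$}\label{alg:resize}
\begin{algorithmic}[1]
\If{$\delta=+1$}
  \State move the first $0$-block of $P$ to the end of $O$
\Else
  \State move the last $0$-block of $O$ to the front of $P$
\EndIf
\For{$k\gets0$ \textbf{to} $L-2$}
  \If{$u_k(P)=0$}
    \State swap the first $(k+1)$-block of $P$ with the first $g_{k+1}/g_k$ $k$-blocks of $O$
  \ElsIf{$u_k(P)=2g_{k+1}$}
    \State swap the last $g_{k+1}/g_k$ $k$-blocks of $P$ with the last $(k+1)$-block of $O$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\textbf{The recursive structure.} An instance of \textsc{Sorter} keeps a multiset as a tape and is rebuilt from time to time. Let $s$ be its size at the last rebuild.

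If $s<64B^2$, the instance is \emph{small}. It is rebuilt after every update and uses the following \emph{halving layout}. Split the sorted order into two halves whose sizes differ by at most one. Put the half with the smaller diameter first, laid out recursively, and then the other half in sorted order. The recursion ends when at most one number is left.

Otherwise, split the sorted order into $B$ \emph{boxes} whose sizes differ by at most one, and build a \textsc{Sorter} for each. For $i<B$, let $z_i$ be the largest number in box $i$ at this time. A new number $x$ goes to the first box $i$ with $x\le z_i$, or to box $B$ if there is none. The \emph{lead} is a box $i\in\{2,\dots,B-1\}$ minimizing $z_i-z_{i-1}$.

Let $O_0$ be the tape of the lead, and let $Y_1,\dots,Y_{B-1}$ be the tapes of the other boxes in order. Let $g$ be the largest power of two that is at most $s/(32B^2)$. For $i=1,\dots,B-1$, junction $i$ has parameter $g$, takes $X=O_{i-1}$ and $Y=Y_i$, and produces $W_i$ and $O_i$. The tape of the instance is
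\[
W_1W_2\cdots W_{B-1}O_{B-1}.
\]

An update is passed to its box. This changes the length of one input of one junction, and we call \textsc{Resize} there. That call changes the length of the junction's pool, so we call \textsc{Resize} in the next junction, and so on to the end. The exception is the $g$-th update after a rebuild, which we handle by rebuilding the instance together with all its descendants.

\subsubsection{Proof of Correctness}

Consider an instance that is not small, and let $N$ be its current size. Between rebuilds, $N$ differs from $s$ by less than $g$, and the size of each box differs from $s/B$ by at most $g$. Since $g\le s/(32B^2)$, the tape $Y$ of every box satisfies
\begin{equation}\label{eq:boxes}
\frac{\max(s,N)}{2B}\le|Y|\le\frac{2s}{B}.
\end{equation}
In particular $|Y|>8g$, and the recursion has depth $O(\log_B n)$. Each junction receives at most one call per update, and hence fewer than $g$ calls between rebuilds.

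\begin{claim}\label{cl:junction}
Suppose that a junction receives $t<g$ calls to \textsc{Resize}. Then every call can be carried out, preserves the order of layers in the pads and the pool, keeps $|W|$ fixed, and changes $|O|$ by $\delta$. Together the calls make at most $2Lt$ writes.
\end{claim}

\begin{proof}
Each swap exchanges two segments of length $g_{k+1}$, each lying at the boundary between layers $k$ and $k+1$. So it preserves the order of layers and the lengths of $W$ and $O$, and it disturbs no other position. The move before the loop offsets the change in $|X|$ or $|Y|$, and changes $|O|$ by $\delta$.

Fix a pad. Call the move before the loop an \emph{event at layer $0$}, and a swap in iteration $k$ an \emph{event at layer $k+1$}. An event at layer $k$ changes $u_k$ by $\pm g_k$, and an event at layer $k+1$ resets $u_k$ to $g_{k+1}$. Thus each event at layer $k+1$ needs at least $g_{k+1}/g_k$ new events at layer $k$. By induction there are at most $t/g_k$ events at layer $k$. Each makes at most $2g_k$ writes, for a total of at most $2Lt$ over both pads.

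It remains to check that the required blocks exist. Between calls, both pads satisfy $0<u_k<2g_{k+1}$ for every $k$. For $k\le L-2$ the loop enforces this, and for $k=L-1$ it holds because $|u_{L-1}-g|\le t<g$. So at the start of a call, both pads and the pool contain a block of every layer. This supplies the single $k$-block that an event at layer $k$ moves. Finally, if $u_k(P)=0$, the $k$-blocks in the pool have total length more than $4g_{k+1}-2g_{k+1}$, which is enough for the swap.
\end{proof}

\subsubsection{Cost Analysis}

We first show that the positions used as fillers hold nearly equal numbers.

\begin{claim}\label{cl:prefix}
Let $Z$ be the tape of a \textsc{Sorter} with $N$ numbers. For $1\le k\le N$, the first $k$ positions of $Z$ have diameter at most $\sqrt{2Bk/N}\cdot\diam(Z)$.
\end{claim}

\begin{proof}
We use induction on $N$. The claim is trivial for $k\ge N/(2B)$, so assume that $k<N/(2B)$.

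In the halving layout, the first half has at least $N/3$ numbers and diameter at most $\diam(Z)/2$. It contains the first $k$ positions, so their diameter is at most $\frac12\sqrt{2Bk\cdot3/N}\cdot\diam(Z)$, which suffices.

In the other case, $Z$ begins with the tape of the lead, which has length at least $N/(2B)$ by~\eqref{eq:boxes}. Boxes $1$ and $B$ are nonempty, so $\diam(Z)\ge z_{B-1}-z_1$. Hence the lead has diameter at most $\diam(Z)/(B-2)$. The first $k$ positions therefore have diameter at most
\[
\frac{\sqrt{2B}}{B-2}\cdot\sqrt{2Bk/N}\cdot\diam(Z),
\]
and $\sqrt{2B}\le B-2$ for $B\ge8$.
\end{proof}

\begin{claim}\label{cl:junctioncost}
Every junction in a \textsc{Sorter} satisfies
\[
\cost(W)+\cost(O)\le\cost(X)+\cost(Y)+O(\diam(X\cup Y)).
\]
\end{claim}

\begin{proof}
Cut $W$ and $O$ into $X$, $Y'$, and the blocks. These pieces cost at most $\cost(X)+\cost(Y)$ in total. At most three seams touch $X$ or $Y'$, and each is at most $\diam(X\cup Y)$.

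Consider a seam between two blocks, and let $k$ be the higher of their layers. Both blocks lie in the first $8g_{k+1}$ positions of $Y$. By \cref{cl:prefix} and~\eqref{eq:boxes}, the seam is at most
\[
\sqrt{32B^2g_{k+1}/s}\cdot\diam(Y)\le\sqrt{g_{k+1}/g}\cdot\diam(Y).
\]
There are $4g_{k+1}/g_k$ blocks in layer $k$, and each touches at most two seams. By~\eqref{eq:sizes}, the seams between blocks sum to at most $\diam(Y)$ times
\[
\sum_{k=0}^{L-1}8\,\frac{g_{k+1}}{g_k}\sqrt{\frac{g_{k+1}}{g}}
\le16\sum_{k=0}^{L-1}\left(\frac{g_{k+1}}{g}\right)^{1/4}
\le\frac{16}{1-2^{-1/4}}.\qedhere
\]
\end{proof}

We can now bound the two quantities in \cref{lem:ratio}.

\begin{itemize}
\item \textbf{Competitive ratio.} The halving layout has ratio at most $4$. Indeed, if the diameter is $D$, the first half costs at most $4\cdot D/2$ by induction, and the seam and the sorted half cost at most $D$ each.

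Now let $Z$ be the tape of an instance that is not small. Sum \cref{cl:junctioncost} over its junctions, so that the costs of the intermediate pools cancel, and add the seams between the parts of $Z$. For $i\ge1$ the pool $O_i$ has numbers only from $Y_i$, and for $i\ge2$ the tape $W_i$ has numbers only from $Y_{i-1}$ and $Y_i$. So, apart from two terms involving $W_1$, every additive term is at most a constant times the diameter of three consecutive tapes $Y_j$. These diameters sum to $O(\diam(Z))$ because the boxes are ordered by value. Therefore
\[
\cost(Z)\le\sum_{\text{boxes }Y}\cost(Y)+O(\diam(Z)).
\]
The diameters of the boxes sum to at most $\diam(Z)$. So each level of recursion adds $O(1)$ to the ratio, and the ratio is $O(\log_B n)$.

\item \textbf{Recourse.} An update visits at most one instance on each level. A small instance makes $O(B^2)$ writes per update. Any other instance makes at most $2s$ writes to rebuild itself and its descendants, and this is paid for by $g>s/(64B^2)$ updates. By \cref{cl:junction}, its junctions make $O(BL)$ amortized writes per update. Summing over the levels gives recourse $O\big((B^2+B\log\log n)\log_B n\big)$.
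\end{itemize}

This proves \cref{lem:ratio}.

\subsection{Proof of \cref{lem:recourse}}

We first give a structure that supports only deletions, and then combine several copies of it.

\subsubsection{The Algorithm}

\textbf{Deletions only.} An instance of \textsc{Shrinker} is built on a given multiset and keeps it as a tape under deletions. Let $s$ be its size at the last rebuild. If $s<B^4$, the order is arbitrary, and a deleted number is overwritten by the last number on the tape.

Otherwise, split the sorted order into $B$ boxes whose sizes differ by at most one, and build a \textsc{Shrinker} for each. Among the middle $B/2$ boxes, call the $B/4$ boxes with the smallest diameters at this time \emph{narrow}. The instance is rebuilt after $\lfloor s/32\rfloor$ deletions.

Let $g=\lfloor s/B^4\rfloor$. Cut the tape of each box into blocks of $g$ consecutive positions. The last block of a box may be \emph{short}, and the others are \emph{full}. An \emph{epoch} consists of $Bg$ deletions, and a \emph{round} consists of $B$ epochs.

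At the start of each round, choose two narrow boxes that have each lost at most $s/(4B)$ numbers since the rebuild. Call them the \emph{lead} and the \emph{source}. The \emph{front} is the first $4B^2$ blocks of the lead, and the \emph{stream} is the first $B$ blocks of the source. At the start of each epoch we make the tape \emph{tidy}, which means that it consists of:
\begin{enumerate}
\item the front, in order;
\item all other full blocks outside the stream, in any order;
\item the short blocks, in any order;
\item the stream, in order.
\end{enumerate}
A deletion is passed to its box, which gives up its last position. We fill the resulting hole with the last position of the instance's tape, which belongs to the stream.

\textbf{Insertions.} The numbers in the array are divided among several \emph{components}, each a \textsc{Shrinker}. A component owns a set of cells and stores its tape in them from left to right. When its tape shrinks, it gives up its last cell. If $N$ numbers are stored, the owned cells are exactly $1,\dots,N$.

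Let $h=\lceil\log_B n\rceil$. Each component has a \emph{tier} in $\{0,\dots,h\}$. A \emph{placement} receives a number and a free cell. For the $c$-th placement, let $j\le h$ be the largest integer such that $B^j$ divides $c$. We merge the number and the cell with all components of tier less than $j$, or with all components if $j=h$, and build a new component of tier $j$ on the result. Components that have become empty are kept until they are merged.

An insertion is a placement with cell $N+1$. To delete a number, we delete it from its component, which frees a cell $y$. If $y\ne N$, then cell $N$ is the last cell of another component. We delete an arbitrary number from that component, freeing cell $N$, and place this number with cell $y$.

\subsubsection{Proof of Correctness}

Consider a \textsc{Shrinker} with $s\ge B^4$. Between rebuilds, fewer than $B/8$ boxes lose more than $s/(4B)$ numbers. So more than $B/8\ge2$ narrow boxes are eligible to be the lead and the source. Throughout the round, both have length at least
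\begin{equation}\label{eq:long}
\frac sB-1-\frac{s}{4B}-B^2g\ \ge\ \frac{s}{2B}\ >\ 4B^2g.
\end{equation}
Hence no position of the front or the stream is ever given up. The stream has $Bg$ positions, so it lasts for the whole epoch. The algorithm is therefore well defined, and the tape of the instance always begins with the first $4B^2g$ positions of its lead.

Among the components, there is at most one of tier $h$ and there are at most $B-1$ of each lower tier. So their number $q$ is at most $Bh\le B^2$. A component of tier $j$ has at most $B^j$ numbers. Older components never have lower tiers, so a merge always consumes the youngest components.

\begin{claim}\label{cl:fragments}
At all times, the occupied cells can be cut into $O(q^2)$ intervals, each holding a contiguous part of the tape of one component.
\end{claim}

\begin{proof}
Let $D_1,\dots,D_q$ be the current components from oldest to youngest. Suppose that $D_i$ was created at time $t_i$ on the set of cells $S_i$. At any later time $t$, it owns $S_i\cap[1,y_i(t)]$ for some $y_i(t)$.

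Since merges consume the youngest components, the components present just after time $t_i$ were exactly $D_1,\dots,D_i$. If $N_i$ numbers were stored at that time, then
\[
S_i=[1,N_i]\setminus\bigcup_{j<i}\big(S_j\cap[1,y_j(t_i)]\big).
\]
By induction, the set now owned by any component is a Boolean combination of prefixes of the array. These prefixes end at the points $N_i$, the points $y_j(t_i)$, and the current values of the $y_i$. Cutting at these $O(q^2)$ points proves the claim.
\end{proof}

\subsubsection{Cost Analysis}

\begin{claim}\label{cl:shrinker}
A \textsc{Shrinker} built on at most $n$ numbers has competitive ratio $O(B^5)$ and makes $O(\log_B n)$ amortized writes per deletion.
\end{claim}

\begin{proof}
Consider an instance with $s\ge B^4$ and tape $Z$. In one epoch, at most $B$ full blocks are emptied, since there are $Bg$ deletions. At most $B$ further full blocks, and at most $B$ short blocks, lose positions.

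\emph{Writes.} To make the tape tidy after an epoch, we shorten the region of full blocks by the at most $2B$ blocks that are no longer full. We fill the vacancies inside this region with the full blocks that were cut off from its end, and then rewrite the short blocks and the stream. This takes $O(Bg)$ writes. At the start of a round, installing the new front and stream exchanges $O(B^2)$ full blocks and takes $O(B^2g)$ writes. A rebuild takes at most $s$ writes. Each of these is $O(1)$ per deletion, as is filling the hole. The recursion has depth $O(\log_B n)$, which gives the stated bound.

\emph{Ratio.} Some number survives in the first $B/4$ boxes, and some number survives in the last $B/4$ boxes. So $\diam(Z)$ is at least the sum of the original diameters of the middle boxes. It follows that every narrow box has diameter at most $(4/B)\diam(Z)$.

Call the cells vacated by one block during the current epoch a \emph{patch}. There are at most $3B$ patches. A patch is filled from right to left, and the stream is consumed from right to left, so each patch holds a subsequence of the stream. The rest of $Z$ consists of $O(s/g+B)=O(B^4)$ disjoint contiguous parts of the tapes of the boxes. Hence
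\begin{equation}\label{eq:patches}
\cost(Z)\le\sum_{\text{boxes }Y}\cost(Y)+3B\cdot\cost(\text{stream})+O(B^4)\diam(Z).
\end{equation}

If $s<2B^5$, the ratio is trivially at most $2B^5$. Otherwise, by~\eqref{eq:long}, the size $s'$ of the source at its own last rebuild satisfies $s'\ge s/(2B)\ge B^4$. So the source has a lead of its own, and its front has length
\[
4B^2\lfloor s'/B^4\rfloor\ge 2s'/B^2\ge s/B^3\ge Bg.
\]
The stream is therefore a prefix of the tape of the source's lead. That box has diameter at most $(4/B)^2\diam(Z)$.

Let $\kappa_j$ be the worst ratio of an instance with $s\le B^j$. The boxes of such an instance have size at most $B^{j-1}$, so~\eqref{eq:patches} gives
\[
\kappa_j\le\max\big\{2B^5,\ (1+48/B)\,\kappa_{j-1}+O(B^4)\big\}.
\]
Since $h\le\log n\le B$, we have $(1+48/B)^h=O(1)$, and so $\kappa_h=O(B^5)$.
\end{proof}

Let $D$ be the diameter of the current multiset. By \cref{cl:fragments,cl:shrinker}, the array has cost at most $q\cdot O(B^5)D+O(q^2)D=O(B^7)D$.

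Each update causes at most two deletions from components and at most one placement. Among the first $c$ placements, at most $c/B^j$ create a component of tier $j$, each with at most $B^j$ writes. So placements make at most $h+1$ amortized writes. Together with \cref{cl:shrinker}, this gives recourse $O(\log_B n)$ and proves \cref{lem:recourse}.

\subsection{Proof of \cref{lem:lower}}

\subsubsection{The Update Sequence}

Let $M$ be the largest power of two that is at most $n-2$. For $0\le j<M$, let $\varphi(j)\in[0,1)$ be the binary fraction obtained by reversing the $\log M$ bits of $j$, and let $x_j=\varphi(j)+1/(2M)$. If $k\le M$ is a power of two, then any $k$ consecutive indices cover all residues modulo $k$. So the corresponding points $x_j$ lie one in each of the intervals $(i/k,(i+1)/k)$ for $0\le i<k$.

We first insert $0$, all the points $x_j$, and $n-M-1$ copies of $1$. Then, for $j=0,\dots,M-1$, we delete $x_j$ and insert a copy of $1$. There are at most $3n$ updates in all. Let \emph{time} $t\in\{0,\dots,M\}$ be the moment after $t$ of these pairs of updates. At each such time the array is full and has diameter $1$.

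\subsubsection{Links}

Let $a_1,\dots,a_n$ be the contents of the array at time $t$, and put $a_{n+1}=1$. For $\theta\in(0,1)$, let $R_t(\theta)$ be the number of stored values below $\theta$. Summation by parts gives
\begin{equation}\label{eq:rank}
R_t(\theta)=\sum_{i=1}^n i\cdot\big(\mathbf 1[a_i<\theta]-\mathbf 1[a_{i+1}<\theta]\big).
\end{equation}
This is where we use that the array has no empty cell.

A \emph{link} is an index $i$ together with a maximal interval of times during which the pair $(a_i,a_{i+1})$ stays the same. The link is \emph{alive} at these times. Its \emph{lifetime} $\ell$ is their number, and its \emph{width} is $w=|a_i-a_{i+1}|$. Its term in~\eqref{eq:rank} does not change while it is alive. As a function of $\theta$, this term is constant on an interval of length $w$, which we say the link \emph{covers}, and is zero elsewhere.

There are $n$ links at time $0$. Each later insertion or move changes one cell and so starts at most two links. The widths of the links alive at any one time sum to at most the cost plus $1$. Therefore
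\begin{equation}\label{eq:budget}
\mathbb E[\text{number of links}]\le 3n+6rn\le6\rho n,
\qquad
\mathbb E\Big[\sum_{\text{links}}w\ell\Big]\le(M+1)(C+1)\le2Cn.
\end{equation}

\begin{claim}\label{cl:scale}
Let $k$ be a power of two with $4\le k\le M/2$. In every execution,
\[
\sum_{\text{links}}\min(1,\ell/k)\cdot\min(1,wk)\ge M/32.
\]
\end{claim}

\begin{proof}
Fix a time $t\le M-k$, and let $\mathcal L_t$ be the set of links alive at exactly one of the times $t$ and $t+k$. By~\eqref{eq:rank}, the function $f=R_t-R_{t+k}$ is a signed sum of the terms of the links in $\mathcal L_t$. On the other hand, $f(\theta)$ counts the points among $x_t,\dots,x_{t+k-1}$ that are below $\theta$. So $f$ is nondecreasing and has one jump in each interval $(i/k,(i+1)/k)$.

Group these intervals into $\lfloor k/3\rfloor\ge k/4$ disjoint triples of consecutive intervals. Call a link of $\mathcal L_t$ \emph{thin} if $w<1/k$, and \emph{wide} otherwise. Each triple falls into one of two cases.
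\begin{enumerate}
\item \emph{Thin links cover all of its first interval or all of its third interval.} There are at most $k\sum_{\text{thin}}w$ such triples.
\item \emph{There are points $\theta$ in its first interval and $\theta'$ in its third interval that no thin link covers.} The jump in the middle interval gives $f(\theta)\ne f(\theta')$. So some wide link covers exactly one of $\theta$ and $\theta'$, and has an endpoint inside the triple. Each wide link accounts for at most two such triples.
\end{enumerate}
It follows that $\sum_{\mathcal L_t}\min(1,wk)\ge k/8$.

There are at least $M/2$ choices of $t$, and a link with lifetime $\ell$ belongs to $\mathcal L_t$ for at most $2\min(\ell,k)$ of them. Summing over $t$ and dividing by $2k$ proves the claim.
\end{proof}

\subsubsection{Summing over Scales}

For a link, let $A=w\ell$ be its \emph{area}, and let
\[
S=\sum_{k}\min(1,\ell/k)\cdot\min(1,wk),
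\]
where $k$ ranges over all powers of two. \Cref{cl:scale} applies to $\log M-2$ values of $k$, so in every execution
\begin{equation}\label{eq:total}
\sum_{\text{links}}S=\Omega(n\log n).
\end{equation}

We now bound $S$ in terms of $A$. Links with $w=0$ have $S=0$ and can be ignored. If $A\ge1$, the terms with $1/w\le k\le\ell$ equal $1$, and the remaining terms form two geometric series that each sum to at most $2$. So $S\le5+\log A$. If $A<1$, the terms with $\ell\le k\le1/w$ equal $A$, and the two geometric series each sum to at most $2A$. So $S\le A(5+\log(1/A))$. In both cases,
\[
S\le5+\log(1+A)\qquad\text{and}\qquad S\le A\big(5+\log(1+1/A)\big).
\]
For all $x,\beta>0$ we have $\log(1+x)\le\log(1+\beta)+2x/\beta$. Hence, for every $\beta>0$,
\[
S\le5+\log(1+\beta)+2A/\beta\qquad\text{and}\qquad S\le A\big(5+\log(1+\beta)\big)+2/\beta.
\]
Sum the first inequality over all links with $\beta=C/\rho$, and the second with $\beta=\rho/C$. Taking expectations and using~\eqref{eq:budget}, we obtain
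\[
\mathbb E\Big[\sum_{\text{links}}S\Big]=O\big(n\rho\log(2+C/\rho)\big)
\qquad\text{and}\qquad
\mathbb E\Big[\sum_{\text{links}}S\Big]=O\big(nC\log(2+\rho/C)\big).
\]
Comparing with~\eqref{eq:total} proves \cref{lem:lower}. The update sequence was fixed in advance, so the argument applies even to an algorithm that knows it.

\end{document}
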